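\documentclass{amsart}

\usepackage{amsfonts, amsmath, amsthm, amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ext}{{\rm Ext}}
\newcommand{\proj}{{\rm proj}}
\newcommand{\T}{\mathcal{T}_{g,m}}
\newcommand{\clT}{{\rm cl}_{GM}(\mathcal{T}_{g,m})}
\newcommand{\bdT}{\partial_{GM}\mathcal{T}_{g,m}}
\newcommand{\cone}{\mathcal{C}_{GM}}
\newcommand{\lift}{\tilde{\Phi}_{GM}}
\newcommand{\mf}{\mathcal{MF}}
\newcommand{\pmf}{\mathcal{PMF}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\RS}{\mathbb{R}_+^{\mathcal{S}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\gromov}[3]{\langle #1\,|\,#2\rangle_{#3}}

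\begin{document}

\title[Extremal length geometry via compact sets of foliations]
{Extremal length geometry on Teichm\"uller space
via compact sets of measured foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of Miyachi's unification theorem.
The theorem states that the geometric intersection number extends
continuously to the cone over the Gardiner-Masur compactification, and that
the extension records both extremal length and the Teichm\"uller distance.

We first show that each point of the cone is the support function of a
compact set of measured foliations. We then pair two points by maximizing
the geometric intersection number over the two sets. This gives an explicit
formula, in which no basepoint appears. Its continuity follows from the
selection theorem for the Hausdorff distance.

As applications, we recover the hyperboloid model of Teichm\"uller space
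and the continuous extension of the Gromov product.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

S.~Kerckhoff \cite{Ker} expressed the \emph{Teichm\"uller distance} through
ratios of extremal lengths. F.~Gardiner and H.~Masur \cite{GM} then
compactified Teichm\"uller space by means of extremal length functions.
In \cite{Mi14}, H.~Miyachi proved that extremal length, the Teichm\"uller
distance and the geometric intersection number are all described by one
continuous pairing on the cone over this compactification. His theorem is
the counterpart for extremal length of F.~Bonahon's description of the
Thurston compactification by geodesic currents \cite{Bo88}.

\subsection{Motivation}

\paragraph{{\bf Objects behind the boundary points}}
In Bonahon's theory, interior points and boundary points are objects of one
kind, namely currents, and the pairing is defined directly on these objects.
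Miyachi's pairing is instead built in stages. He starts from his earlier
theorem that boundary points define continuous functions on measured
foliations \cite{Mi08}. After choosing a basepoint, he extends extremal
length to a model of the cone, constructs a system of neighborhoods, and
proves an equicontinuity estimate. The pairing is obtained from the
Ascoli-Arzel\`a theorem, and is finally checked to be independent of the
basepoint (cf.\ \cite[\S\S3--8]{Mi14}). Later papers such as
\cite{Mi13} and \cite{LST} quote this result, and we know of no other proof.
This suggests the following.

\begin{question}
Are the points of the cone represented by objects of one kind, on which the
pairing can be written down directly?
\end{question}

Our answer is that compact sets of measured foliations serve this purpose.
A foliation is represented by a one-point set, and a marked Riemann surface
by its unit ball for extremal length.

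\subsection{Results}
Let $X$ be a Riemann surface of genus $g$ with $m$ punctures, where
$2g-2+m>0$. We leave out the thrice-punctured sphere, which has no essential
curves and for which the compactification is not defined. We write $\T$ for
the Teichm\"uller space of $X$, $d_T$ for the Teichm\"uller distance, and
$\Sc$ for the set of homotopy classes of non-trivial, non-peripheral simple
closed curves. The space of measured foliations is $\mf\subset\RS$, and $I$
is the geometric intersection number on it. Put
$$
\lift\colon\T\to\RS,\qquad \lift(y)(\alpha)=\ext_y(\alpha)^{1/2}.
$$
Let $\cone\subset\RS$ be the cone over the Gardiner-Masur closure $\clT$.
It contains $\lift(\T)$ and $\mf$ (cf.\ \S\ref{subsec:GM}).

\subsubsection{Unification by intersection number}
We prove the following theorem in full.

\begin{theorem}[Unification, {\cite[Theorem 1]{Mi14}}]
\label{thm:unification}
Exactly one continuous function $i\colon\cone\times\cone\to\mathbb{R}$
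satisfies the conditions below for all $y,z\in\T$, $\alpha\in\Sc$,
$\fa,\fb\in\cone$, $t,s\ge0$ and $F,G\in\mf$.
\begin{itemize}
\item[{\rm (i)}] $i(\lift(y),\alpha)=\ext_y(\alpha)^{1/2}$. Hence
$\alpha\mapsto i(\lift(y),\alpha)$ represents the image of $y$ under the
Gardiner-Masur embedding.
\item[{\rm (ii)}] $i(\fa,\fb)=i(\fb,\fa)$.
\item[{\rm (iii)}] $i(t\fa,s\fb)=ts\,i(\fa,\fb)$.
\item[{\rm (iv)}] $i(\lift(y),\lift(z))=\exp(d_T(y,z))$. For $y=z$ the value
is $1$.
\item[{\rm (v)}] $i(F,G)=I(F,G)$.
\end{itemize}
\end{theorem}

The proof also gives a formula for the pairing. We order $\RS$ pointwise,
so that for $F\in\mf$ the relation $F\le\fa$ means
$I(F,\alpha)\le\fa(\alpha)$ for all $\alpha\in\Sc$.

\begin{theorem}[Formula for the intersection number]
\label{thm:formula}
For $\fa,\fb\in\cone$,
$$
i(\fa,\fb)=\max\{I(F,G)\mid F,G\in\mf,\ F\le\fa,\ G\le\fb\}.
$$
\end{theorem}

We use only the classical facts listed in \S\ref{sec:teich} and elementary
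topology. No result of \cite{Mi08} or \cite{Mi14} is used.

\subsubsection{Hyperboloid model and the Gromov product}
The following consequences are also due to Miyachi \cite{Mi14}. We include
their proofs because they are short in our setting. We do not revisit the
applications to isometries in \cite[\S9]{Mi14}.

\begin{corollary}[Hyperboloid and light cone]
\label{coro:hyperboloid}
Let $\fa\in\cone-\{0\}$. Then $i(\fa,\fa)=1$ if and only if
$\fa\in\lift(\T)$, and $i(\fa,\fa)=0$ if and only if $\fa$ represents a
point of the Gardiner-Masur boundary.
\end{corollary}

\begin{corollary}[Extension of the Gromov product]
\label{coro:gromov}
For $x_0\in\T$, the Gromov product
$\gromov{y}{z}{x_0}=\frac12(d_T(x_0,y)+d_T(x_0,z)-d_T(y,z))$
has a unique continuous extension $\clT\times\clT\to[0,+\infty]$.
For $F,G\in\mf-\{0\}$, the extension satisfies
$$
\exp(-2\gromov{[F]}{[G]}{x_0})
=\frac{I(F,G)}{\ext_{x_0}(F)^{1/2}\,\ext_{x_0}(G)^{1/2}}.
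$$
\end{corollary}

\subsubsection{Relation to earlier work}
Our method is borrowed from convex geometry, where a body is encoded by its
support function and limits are found by Blaschke's selection theorem
(cf.\ \cite[\S\S1.7--1.8]{Sch}). Here $I$ replaces the scalar product.
The duality \eqref{eq:duality}, which we read as a statement about support
functions, goes back to Gardiner and Masur \cite{GM} and Y.~Minsky
\cite{Min}. It is also the starting point of Miyachi's extension of extremal
length, and C.~Walsh uses it to compute the limits of Teichm\"uller rays
\cite{Wal} (cf.\ Remark \ref{rem:walsh}). A non-zero foliation lying below a
given boundary point appears in \cite[Proposition 5.1]{Mi08}; see also
\cite[\S3]{LST}. Recently, S.~van Strien used the same duality, together
with subsets of a compact extremal length ball, to prove an estimate of
Wolff-Denjoy type \cite[\S2]{vS}. To our knowledge,
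Theorem \ref{thm:formula} and the present proof of
Theorem \ref{thm:unification} are new.

\subsection{Plan of this paper}
In \S\ref{sec:teich}, we list the facts that we quote. In
\S\ref{sec:compact}, we construct a continuous pairing on a closed cone in
$\RS$, without reference to complex structures. In \S\ref{sec:extension},
we check that this cone contains $\cone$, which gives both theorems, and we
deduce the corollaries.

\section{Teichm\"uller theory}
\label{sec:teich}

\subsection{Measured foliations}
Let $\mathbb{R}_+=[0,\infty)$. We give $\RS$ the product topology, which is
metrizable because $\Sc$ is countable. A weighted curve $t\alpha$, with
$t\ge0$ and $\alpha\in\Sc$, is regarded as the function
$\beta\mapsto t\,I(\alpha,\beta)$. The space $\mf$ is the closure of the set
of weighted curves in $\RS$ (cf.\ \cite{FLP}). The intersection number
$I(t\alpha,s\beta)=ts\,I(\alpha,\beta)$ extends to a continuous function
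$$
I\colon\mf\times\mf\to\mathbb{R}_+
$$
(cf.\ \cite{Rees} and \cite{Bo86}). By density, $I$ is symmetric, is
homogeneous in each variable, and satisfies $I(F,\alpha)=F(\alpha)$.

Since $\mf$ is closed in $\RS$, Tikhonov's theorem shows that
\begin{equation}
\label{eq:box}
D(\fa)=\{F\in\mf\mid F\le\fa\}
=\mf\cap\prod_{\alpha\in\Sc}[0,\fa(\alpha)]
\end{equation}
is compact for every $\fa\in\RS$. It contains $0$.

\subsection{Extremal length}
For $y\in\T$ and $\alpha\in\Sc$, the \emph{extremal length}
$\ext_y(\alpha)$ is the infimum of the reciprocals of the moduli of annuli
in $y$ with core curve $\alpha$. By \cite{Ker}, it extends to a continuous
function on $\mf$, positive away from $0$, with
$\ext_y(tF)=t^2\ext_y(F)$. \emph{Minsky's inequality}
\cite[Lemma 5.1]{Min} states that
\begin{equation}
\label{eq:minsky}
I(F,G)^2\le\ext_y(F)\,\ext_y(G)\qquad(F,G\in\mf).
\end{equation}
For every $F\ne0$ there is a $G\ne0$ giving equality: one takes the
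horizontal foliation of the holomorphic quadratic differential on $y$ with
vertical foliation $F$ (cf.\ \cite{GM}). In terms of the \emph{unit ball}
$$
B_y=\{G\in\mf\mid\ext_y(G)\le1\},
$$
these two statements say that
\begin{equation}
\label{eq:duality}
\ext_y(F)^{1/2}=\max_{G\in B_y}I(F,G)\qquad(F\in\mf).
\end{equation}
The ball $B_y$ is closed, and it lies in $D(\lift(y))$ by
\eqref{eq:minsky}. Hence it is compact.

\subsection{Kerckhoff's formula}
For $y,z\in\T$, Kerckhoff \cite{Ker} proved that
\begin{equation}
\label{eq:kerckhoff}
\exp(d_T(y,z))
=\sup_{G\in\mf-\{0\}}\frac{\ext_y(G)^{1/2}}{\ext_z(G)^{1/2}}
=\max_{G\in B_z}\ext_y(G)^{1/2}.
\end{equation}
In particular, $\lift$ is continuous. For Corollary \ref{coro:hyperboloid}
we also need the classical fact that closed balls in $(\T,d_T)$ are compact
(cf.\ \cite{IT}).

\subsection{The Gardiner-Masur closure}
\label{subsec:GM}
Let $\proj$ be the quotient map from $\RS-\{0\}$ to
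$(\RS-\{0\})/\mathbb{R}_{>0}$. By \cite{GM}, the map $\proj\circ\lift$ is an
embedding, and we identify $\T$ with its image. The closure of the image is
$\clT$, and $\bdT=\clT-\T$ is the \emph{Gardiner-Masur boundary}. The cone is
$$
\cone=\proj^{-1}(\clT)\cup\{0\}.
$$
Gardiner and Masur also showed that $\pmf=\proj(\mf-\{0\})$ lies in $\bdT$.
Thus $\mf\subset\cone$, which gives meaning to (i) and (v) in
Theorem \ref{thm:unification}.

As the quotient map of a group action, $\proj$ is open, so taking preimages
commutes with taking closures. Therefore
\begin{equation}
\label{eq:dense}
\cone=\overline{\{t\,\lift(y)\mid t>0,\ y\in\T\}}\quad\text{in }\RS.
\end{equation}

\section{Compact sets of measured foliations}
\label{sec:compact}

\subsection{Support functions}
Let $\mathcal{K}$ be the set of non-empty compact subsets of $\mf$.
For $K,L\in\mathcal{K}$, put
$$
I(K,L)=\max\{I(F,G)\mid F\in K,\ G\in L\}.
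$$
We define the \emph{support function} $h_K\in\RS$ of $K$ by
$$
h_K(\alpha)=I(K,\{\alpha\})=\max_{F\in K}F(\alpha).
$$

Fix a metric on $\mf$ that induces its topology, and let $K_n\to K$ denote
convergence in the associated Hausdorff distance. We use two standard facts
about a compact set $C\subset\mf$.
\begin{itemize}
\item[(H1)] Every sequence of non-empty compact subsets of $C$ has a
subsequence converging to a non-empty compact subset of $C$.
\item[(H2)] If $K_n\to K$ and $L_n\to L$, and all these sets lie in $C$,
then $I(K_n,L_n)\to I(K,L)$.
\end{itemize}
Fact (H1) is the selection theorem, valid in any compact metric space
\cite[Theorem 7.3.8]{BBI}. Fact (H2) holds because $I$ is uniformly
continuous on $C\times C$.

\begin{lemma}[Independence]
\label{lem:independence}
The number $I(K,L)$ depends only on $h_K$ and $h_L$.
\end{lemma}

\begin{proof}
Suppose that $h_K=h_{K'}$. By homogeneity, the functions
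$G\mapsto I(K,\{G\})$ and $G\mapsto I(K',\{G\})$ agree on weighted curves.
They are continuous by (H2), so they agree on $\mf$. Maximizing over
$G\in L$ gives $I(K,L)=I(K',L)$. The same argument applies to the second
variable, since $I$ is symmetric.
\end{proof}

\begin{lemma}[Selection]
\label{lem:selection}
Let $K_n\in\mathcal{K}$, and suppose that $h_{K_n}\to\fa$ in $\RS$. Then the
sets $K_n$ lie in one compact set, and a subsequence converges to some
$K\in\mathcal{K}$ with $h_K=\fa$.
\end{lemma}

\begin{proof}
For each $\alpha\in\Sc$, the number $\fc(\alpha)=\sup_n h_{K_n}(\alpha)$ is
finite. Every $K_n$ lies in the compact set $D(\fc)$ of \eqref{eq:box}.
By (H1), a subsequence $K_{n_j}$ converges to some $K\in\mathcal{K}$.
By (H2) with $C=D(\fc)\cup\{\alpha\}$, we get
$h_K(\alpha)=\lim_j h_{K_{n_j}}(\alpha)=\fa(\alpha)$.
\end{proof}

\subsection{Intersection number of support functions}
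Let $\mathcal{H}=\{h_K\mid K\in\mathcal{K}\}$. This is a cone containing
$\mf$, because $h_{tK}=t\,h_K$ for $t\ge0$ and $h_{\{F\}}=F$. By
Lemma \ref{lem:independence}, we may define
\begin{equation}
\label{eq:pairing}
i\colon\mathcal{H}\times\mathcal{H}\to\mathbb{R}_+,\qquad
i(h_K,h_L)=I(K,L).
\end{equation}

\begin{proposition}[Continuity]
\label{prop:continuity}
The cone $\mathcal{H}$ is closed in $\RS$, and the function
\eqref{eq:pairing} is continuous.
\end{proposition}

\begin{proof}
Closedness follows from Lemma \ref{lem:selection}. Suppose that
$h_{K_n}\to\fa$ and $h_{L_n}\to\fb$. By the same lemma, every subsequence
has a further subsequence along which $K_n\to K$ and $L_n\to L$ inside one
compact set, with $h_K=\fa$ and $h_L=\fb$. Along this further subsequence,
(H2) gives
$$
i(h_{K_n},h_{L_n})=I(K_n,L_n)\longrightarrow I(K,L)=i(\fa,\fb).
$$
The limit does not depend on the subsequence, so the whole sequence
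converges to $i(\fa,\fb)$.
\end{proof}

\section{Extension of the intersection number}
\label{sec:extension}

\subsection{Proof of Theorem \ref{thm:unification}}
The duality \eqref{eq:duality} shows that
$$
\lift(y)=h_{B_y}\qquad(y\in\T).
$$
Since $\mathcal{H}$ is a closed cone, \eqref{eq:dense} gives
$\cone\subset\mathcal{H}$. We restrict the continuous function
\eqref{eq:pairing} to $\cone\times\cone$.

Conditions (ii) and (iii) follow from $I(K,L)=I(L,K)$ and
$I(tK,sL)=ts\,I(K,L)$. By \eqref{eq:duality} and \eqref{eq:kerckhoff}, we have
\begin{align*}
i(\lift(y),\alpha)&=I(B_y,\{\alpha\})=\ext_y(\alpha)^{1/2},\\
i(\lift(y),\lift(z))&=I(B_y,B_z)
=\max_{G\in B_z}\ext_y(G)^{1/2}=\exp(d_T(y,z)),\\
i(F,G)&=I(\{F\},\{G\})=I(F,G).
\end{align*}
These are (i), (iv) and (v). Finally, (iii) and (iv) prescribe the values on
the pairs $(t\,\lift(y),s\,\lift(z))$. These pairs are dense in
$\cone\times\cone$ by \eqref{eq:dense}, so the function is unique.
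\qed

\subsection{Proof of Theorem \ref{thm:formula}}
Write $\fa=h_K$. Since $K\subset D(\fa)$, we have $\fa\le h_{D(\fa)}$.
The opposite inequality holds by the definition of $D(\fa)$. Thus
$\fa=h_{D(\fa)}$, and likewise $\fb=h_{D(\fb)}$. By \eqref{eq:pairing},
$i(\fa,\fb)=I(D(\fa),D(\fb))$.
\qed

\begin{remark}
\label{rem:walsh}
Consider the Teichm\"uller ray of a quadratic differential with horizontal
foliation $H$, and let $G_j$ be the indecomposable components of its
vertical foliation. Walsh \cite{Wal} showed that the ray converges to the
class of $(\sum_j I(G_j,\cdot\,)^2/I(G_j,H))^{1/2}$. By the Cauchy-Schwarz
inequality, this is the support function of the compact set of all
$\sum_j t_jG_j$ with $t_j\ge0$ and $\sum_j t_j^2I(G_j,H)\le1$.
\end{remark}

\subsection{Proof of Corollary \ref{coro:hyperboloid}}
The self-intersection number of $t\,\lift(y)$ is $t^2$. It therefore
suffices to show that if $i(\fa,\fa)=t^2$ with $t>0$, then $\fa=t\,\lift(y)$
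for some $y\in\T$. By \eqref{eq:dense}, we can write
$\fa=\lim_n t_n\lift(y_n)$ with $t_n>0$. Fix $x\in\T$.
Theorem \ref{thm:unification} gives
$$
t_n^2\to t^2,\qquad t_n\exp(d_T(x,y_n))\to i(\lift(x),\fa).
$$
Hence $d_T(x,y_n)$ is bounded, and a subsequence of $y_n$ converges to some
$y\in\T$. Since $\lift$ is continuous, $\fa=t\,\lift(y)$.
\qed

\subsection{Extension of the Gromov product}
For $x\in\T$ and $\fa\in\cone$, put
$$
\ext_x(\fa)=i(\lift(x),\fa)^2.
$$
This function of $\fa$ is continuous and homogeneous of degree two.
If $\fa=h_K$, we can evaluate $I(B_x,K)$ by maximizing in either order.
With \eqref{eq:duality}, this gives
\begin{equation}
\label{eq:ext}
\ext_x(\fa)=\max_{F\in K}\ext_x(F)=\max_{G\in B_x}i(\fa,G)^2.
\end{equation}
The first equality shows that the function extends the usual extremal length
on $\mf$, and that it is positive for $\fa\ne0$. The second shows that it is
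the extension defined in \cite{Mi14}. Now let $\fb=h_L\in\cone$. Applying
\eqref{eq:minsky} to a pair that realizes $I(K,L)$, we obtain
\begin{equation}
\label{eq:minsky_cone}
i(\fa,\fb)^2\le\ext_x(\fa)\,\ext_x(\fb).
\end{equation}

\begin{proof}[Proof of Corollary \ref{coro:gromov}]
The map $\fa\mapsto\ext_{x_0}(\fa)^{-1/2}\fa$ is continuous on $\cone-\{0\}$
and invariant under scaling. It therefore descends to a continuous map
$\Psi_{x_0}\colon\clT\to\cone$. For $p,q\in\clT$, define
$$
\gromov{p}{q}{x_0}=-\tfrac12\log i(\Psi_{x_0}(p),\Psi_{x_0}(q)).
$$
By \eqref{eq:minsky_cone}, this is a continuous function with values in
$[0,+\infty]$. For $y\in\T$, condition (iv) gives
$\Psi_{x_0}(y)=\exp(-d_T(x_0,y))\,\lift(y)$. By (iii) and (iv), the function
is then the Gromov product on $\T\times\T$. The formula on $\pmf$ follows
from $\Psi_{x_0}([F])=\ext_{x_0}(F)^{-1/2}F$ and (v). The extension is unique
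because $\T$ is dense in $\clT$.
\end{proof}

\begin{remark}
The function $F\mapsto i(\Psi_{x_0}(p),F)$ is continuous and homogeneous on
$\mf$, and its restriction to $\Sc$ represents $p$. Its maximum on $B_{x_0}$
is $1$ by \eqref{eq:ext}. It is therefore the normalized function
$\mathcal{E}_p$ of \cite[\S3]{Mi14}. The existence of $\mathcal{E}_p$ and
its continuous dependence on $p$, from which the original proof starts, are
here consequences of Theorem \ref{thm:unification} and its proof.
\end{remark}

\end{document}
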